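\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}

\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\ZZ{\mathbb{Z}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\begin{document}

\centerline{\Large\bf A short proof of the quenched central limit theorem}
\centerline{\Large\bf for the planar charged polymer}

\bigskip
{\leftskip=2truecm \rightskip=2truecm \small
\noindent{\slshape\bfseries Summary.}
The energy $K_n$ of a charged polymer adds up the products of i.i.d.\ charges
over the self-intersections of a random walk. For planar walks, and charges with
more than two moments, Guillotin-Plantard and dos Santos showed that the
finite-dimensional distributions of $K_{\lfloor nt\rfloor}/\sqrt{n\log n}$ become
Brownian for almost every fixed sequence of charges. We give a short proof that
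reduces the problem to a sum of independent random variables and needs only the
return probabilities of the walk. It also yields convergence in the Skorohod
topology, which they left open.
\par}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $S=(S_n)_{n\ge0}$ be a random walk on $\ZZ^d$ with i.i.d.\ steps and $S_0=0$.
Attach to the $i$-th monomer $S_i$ a real \emph{charge} $q_i$, the sequence
$q=(q_i)_{i\ge1}$ being i.i.d.\ and independent of $S$. The energy of the first
$n$ monomers is
\[
K_n:=\sum_{1\le i<j\le n}q_iq_j\ind{S_i=S_j},\qquad n\ge0 .
\]
The model goes back to Kantor and Kardar \cite{KK} and to Derrida, Griffiths and
Higgs \cite{DGH}. One may study it under the joint law $\PP$ of $(q,S)$, called
\emph{annealed}, or under $\PP(\cdot\,|\,q)$, called \emph{quenched}.

Annealed limit laws are due to Chen \cite{Ch} and to Chen and Khoshnevisan
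\cite{CK}, and strong approximations to Hu and Khoshnevisan \cite{HK}. The quenched
problem was taken up by Guillotin-Plantard and dos Santos \cite{GS}.\footnote{All
statement numbers and comments concerning \cite{GS} refer to its arXiv version.}
Their main result, Theorem~3.1, is a quenched central limit theorem in dimension
two. Its proof truncates the charges, expands all quenched moments over partitions,
and compares them with the annealed moments by a decoupling inequality. It also
requires an annealed limit theorem, estimates on multiple self-intersections, and
exponential inequalities to fill the gaps of a subsequence.

We prove this theorem, in functional form, without any of these steps. Cut
$\{1,\dots,n\}$ into blocks, their number being about a power of $\log n$. The
energy inside a block depends only on the charges and the steps of that block. Hence
the block energies are independent under the quenched law, and their quenched
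variances are i.i.d.\ functions of the charges. Lyapunov's theorem then applies to
their centered sum. The expected number of intersections between different blocks is
$O(n\log\log n)$, which is negligible against $n\log n$.

The ingredients are classical. Cutting a path into independent pieces is the method
of Jain and Pruitt \cite{JP} and Le Gall \cite{LG} for the range, and Chen
\cite{Ch} already attributes the annealed Gaussian limit to the scarcity of
long-range intersections. Burkholder's inequality is iterated in the charges in both
\cite{HK} and \cite{GS}. From \cite{GS} we also take the use of a moment above two
to make a negative power of $\log n$ summable along a subsequence. Geometric
subsequences are standard in quenched invariance principles \cite{BS,GPS}. What we
add is the use of the blocks under the quenched law.

The paper \cite{GS} also has separate, shorter sections on $d\ge3$ and $d=1$. We do
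not revisit the former. In the appendix, which is not needed for the main proof, we
show that the theorem stated there for $d=1$ is incorrect.

\section{Case of dimension two}

\subsection{Assumptions and results}

The hypotheses are those of \cite[Theorem 3.1]{GS}.

\smallskip
\noindent\textbf{(A1)} The step $S_1$ has mean zero and a finite, invertible
covariance matrix $\Sigma$, and its support generates the group $\ZZ^2$
(aperiodicity in Spitzer's sense).

\smallskip
\noindent\textbf{(A2)} The charges have mean $0$, variance $1$ and a finite absolute
moment of some order $\gamma>2$.

\smallskip
Put $s_n:=\sqrt{n\log n}$ and $\sigma^2:=(2\pi\sqrt{\det\Sigma})^{-1}$, and let $B$
be a Brownian motion with $\EE B_t^2=\sigma^2t$.

\begin{theorem}\label{thm}
Let $d=2$ and suppose that (A1) and (A2) hold. For $\PP$-a.e.\ $q$, the processes
\[
Z_n(t):=K_{\lfloor nt\rfloor}/s_n,\qquad t\ge0,
\]
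converge in law to $B$ under $\PP(\cdot\,|\,q)$, in the Skorohod space
$D[0,\infty)$. In particular, all finite-dimensional distributions converge.
\end{theorem}

\noindent\textbf{Remark:} Assumption (A1) is used only through
Lemma~\ref{lem:walk}(i) below. The theorem therefore also covers aperiodic walks on
$\ZZ$ for which $S_n/n$ converges to the law with characteristic function
$e^{-a|u|}$, $a>0$. For these walks, the same proof of the lemma works with
Gnedenko's local limit theorem \cite[\S50]{GK}, and $\sigma^2$ is the limiting
density at $0$, namely $(\pi a)^{-1}$. (The constant printed in \cite{GS} for this
case should be doubled.)

\medskip
We may assume $2<\gamma\le4$. Norms $\|\cdot\|_\beta$ are taken under $\PP$, and the
constants $C$ depend only on $\gamma$ and on the laws of $q_1$ and $S_1$. We write
$p_h:=\PP(S_h=0)$.

We first work along the powers of two. For a large integer $r$, set
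\[
N:=2^r,\qquad
m:=\text{the least power of $2$ with } m^{\gamma/2-1}\ge r^2,\qquad
\ell:=N/m .
\]
Thus $\log m\le C\log r$ and $\log\ell\sim\log N$ as $r\to\infty$. Split
$\{1,\dots,N\}$ into the blocks $I_b:=\{(b-1)\ell+1,\dots,b\ell\}$, $1\le b\le m$,
and write $i\leftrightarrow j$ when $i$ and $j$ lie in the same block. The centered
energy inside the blocks is
\[
M_k:=\sum_{\substack{1\le i<j\le k\\ i\leftrightarrow j}}
q_iq_j\big(\ind{S_i=S_j}-p_{j-i}\big),\qquad 0\le k\le N,
\]
where the dependence on $r$ is left implicit. Theorem~\ref{thm} will follow by
scaling from two statements, in both of which $r\to\infty$.

\begin{prop}\label{prop:approx}
For $\PP$-a.e.\ $q$, $\max_{k\le N}|K_k-M_k|/s_N\to0$ in
$\PP(\cdot\,|\,q)$-probability.
\end{prop}

\begin{prop}\label{prop:blocks}
For $\PP$-a.e.\ $q$, $(M_{\lfloor Nt\rfloor}/s_N)_{t\in[0,1]}$ converges in law to
$B$ in $D[0,1]$ under $\PP(\cdot\,|\,q)$.
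\end{prop}

Sections~\ref{sec:walk} and~\ref{sec:tools} collect the standard facts that we use.
The propositions are proved in Sections~\ref{sec:approx} and~\ref{sec:blocks}, and
the theorem in Section~\ref{sec:concl}.

\subsection{Two-dimensional random walks}\label{sec:walk}

Let $L_n:=\sum_{h=1}^n\ind{S_h=0}$ and $G_n:=\EE L_n=p_1+\dots+p_n$.

\begin{lem}\label{lem:walk}
(i) Under (A1), $p_h\le C/h$ and $G_n\sim\sigma^2\log n$. In particular,
$\sum_hp_h^2<\infty$.

(ii) For any random walk, $\EE L_n^2\le G_n+2G_n^2$.
\end{lem}

\begin{proof}
Part (ii) holds because $\PP(S_h=S_k=0)=p_hp_{k-h}$ for $h<k$.

For (i), let $\Lambda$ be the group generated by the differences of possible steps.
If $\Lambda=\ZZ^2$, the local limit theorem \cite[P7.9]{Sp} states that
$p_n\sim(2\pi n\sqrt{\det\Sigma})^{-1}$. In general, $\Lambda$ has finite index
$\kappa$ because $\Sigma$ is invertible. All steps lie in a single class modulo
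$\Lambda$. This class generates $\ZZ^2/\Lambda$, so $p_h=0$ unless $\kappa$ divides
$h$. The walk $(S_{\kappa n})_n$ lives on $\Lambda$, and the differences of its
steps generate $\Lambda$. In a basis of $\Lambda$, its covariance matrix has
determinant $\det(\kappa\Sigma)/\kappa^2=\det\Sigma$. The local limit theorem thus
gives $p_{\kappa n}\sim\sigma^2/n$, and (i) follows.
\end{proof}

\subsection{Classical tools}\label{sec:tools}

Annealed bounds become quenched ones through the following fact. For random
variables $W_r\ge0$,
\begin{equation}\label{sum}
\sum_r\EE W_r<\infty\quad\Longrightarrow\quad
\EE[W_r\,|\,q]\to0\ \text{ for $\PP$-a.e.\ }q,
\end{equation}
since $\sum_r\EE[W_r\,|\,q]$ has finite mean.

Next comes the invariance principle under Lyapunov's condition (\cite{Pr}; see also
\cite[Chapter 7, Theorem 7.3]{Du}). For each $r$, let
$\xi_{r,1},\dots,\xi_{r,m}$ be independent and centered, with $m=m(r)\to\infty$. If
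\begin{equation}\label{lyap}
\sum_{b\le m}\EE|\xi_{r,b}|^\gamma\to0
\qquad\text{and}\qquad
\sum_{b\le mt}\EE\xi_{r,b}^2\to\sigma^2t\quad\text{for all }t\in[0,1],
\end{equation}
then $(\sum_{b\le mt}\xi_{r,b})_{t\in[0,1]}$ converges in law to $B$ in $D[0,1]$.

Finally, for martingale differences $d_1,\dots,d_n$ and $\beta>1$, the inequalities
of Burkholder and Doob \cite{Bu} give
\begin{equation}\label{burk}
\Big\|\max_{k\le n}\Big|\sum_{j\le k}d_j\Big|\Big\|_\beta
\le C_\beta\Big\|\Big(\sum_jd_j^2\Big)^{1/2}\Big\|_\beta
\le C_\beta\Big(\sum_j\|d_j\|_\beta^{\beta\wedge2}\Big)^{1/(\beta\wedge2)} .
\end{equation}
The second step is Minkowski's inequality if $\beta\ge2$, and the subadditivity of
$x\mapsto x^{\beta/2}$ if $\beta\le2$.

\begin{lem}\label{lem:quad}
Under (A2), for every $n$ and all real numbers $a_{ij}$,
\[
\EE\max_{k\le n}\Big|\sum_{1\le i<j\le k}a_{ij}q_iq_j\Big|^\gamma
\le C\Big(\sum_{1\le i<j\le n}a_{ij}^2\Big)^{\gamma/2}.
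\]
\end{lem}

\begin{proof}
The variables $d_j:=q_j\sum_{i<j}a_{ij}q_i$ are martingale differences. By
independence and \eqref{burk},
$\|d_j\|_\gamma^2=\|q_1\|_\gamma^2\,\|\sum_{i<j}a_{ij}q_i\|_\gamma^2
\le C\sum_{i<j}a_{ij}^2$. Now apply \eqref{burk} to $(d_j)$.
\end{proof}

Since $q$ and $S$ are independent, the lemma also applies conditionally on $S$ when
the $a_{ij}$ are functions of $S$.

\subsection{Proof of Proposition \ref{prop:approx}}\label{sec:approx}

We have $K_k-M_k=\sum_{i<j\le k}a_{ij}q_iq_j$, where $a_{ij}=p_{j-i}$ if
$i\leftrightarrow j$ and $a_{ij}=\ind{S_i=S_j}$ otherwise. Put
\[
A_r:=\sum_{1\le i<j\le N}a_{ij}^2,\qquad R_r:=\max_{k\le N}|K_k-M_k|/s_N .
\]
Each boundary between blocks separates at most $h$ pairs $(i,i+h)$. So at most
$\min(mh,N)$ such pairs have their ends in different blocks, and
Lemma~\ref{lem:walk}(i) gives
\[
\EE A_r\le N\sum_{h\ge1}p_h^2+m\sum_{h\le\ell}hp_h+N\sum_{\ell<h\le N}p_h
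\le CN(1+\log m)\le CN\log r .
\]
The event $\Omega_r:=\{A_r\le N(\log r)^2\}$ depends on the walk alone. Hence, by
Markov's inequality,
\[
\PP(\Omega_r^c\,|\,q)=\PP(\Omega_r^c)\le C/\log r\to0,
\]
and no summability is needed for this term. On $\Omega_r$ we apply
Lemma~\ref{lem:quad} given $S$. As $s_N^2=Nr\log2$,
\[
\EE\big[R_r^\gamma\,\mathbf 1_{\Omega_r}\big]\le C\,(\log r)^\gamma\,r^{-\gamma/2},
\]
which is summable because $\gamma>2$. By \eqref{sum}, for a.e.\ $q$ and every
$\varepsilon>0$,
\[
\PP(R_r>\varepsilon\,|\,q)\le\PP(\Omega_r^c)
+\varepsilon^{-\gamma}\,\EE\big[R_r^\gamma\,\mathbf 1_{\Omega_r}\,\big|\,q\big]\to0 .
\]
This proves the proposition. \qed

\subsection{Proof of Proposition \ref{prop:blocks}}\label{sec:blocks}

For $1\le b\le m$, let
\[
X_b:=\frac{M_{b\ell}-M_{(b-1)\ell}}{s_N},\qquad
Y_b:=\max_{k\in I_b}\frac{|M_k-M_{(b-1)\ell}|}{s_N},\qquad
V_b:=\EE[X_b^2\,|\,q].
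\]
The pair $(X_b,Y_b)$ is a function of $(q_i,S_i-S_{i-1})_{i\in I_b}$, and the
function is the same for every $b$. Consequently:
\begin{itemize}
\item under $\PP(\cdot\,|\,q)$, the $X_b$ are independent and centered, with
variances $V_b$;
\item under $\PP$, the $Y_b$ are i.i.d., and so are the $V_b$.
\end{itemize}
We check the two conditions \eqref{lyap} for $(X_b)$ under $\PP(\cdot\,|\,q)$.

\smallskip
\noindent\emph{Lyapunov's condition.} We have
\[
Q:=\sum_{1\le i<j\le\ell}\big(\ind{S_i=S_j}-p_{j-i}\big)^2
\le\sum_{i=1}^\ell\sum_{h=1}^\ell\big(\ind{S_{i+h}=S_i}+p_h^2\big).
\]
By Lemma~\ref{lem:walk},
$\|Q\|_2\le\ell(\|L_\ell\|_2+C)\le C\ell\log\ell\le Cs_N^2/m$. Since $\gamma/2\le2$,
Lemma~\ref{lem:quad} and the choice of $m$ yield
\begin{equation}\label{Ymom}
\sum_{b\le m}\EE Y_b^\gamma\le Cm\,s_N^{-\gamma}\,\EE Q^{\gamma/2}
\le Cm^{1-\gamma/2}\le Cr^{-2}.
\end{equation}
Therefore, by \eqref{sum},
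\begin{equation}\label{Yq}
\sum_{b\le m}\EE[Y_b^\gamma\,|\,q]\to0\quad\text{for a.e.\ }q .
\end{equation}
As $|X_b|\le Y_b$, the first condition in \eqref{lyap} holds.

\smallskip
\noindent\emph{Convergence of the variances.} The products $q_iq_j$, $i<j$, are
orthonormal and independent of $S$. Hence, by Lemma~\ref{lem:walk}(i),
\[
m\,\EE V_1=\frac{m}{s_N^2}\sum_{1\le i<j\le\ell}(p_{j-i}-p_{j-i}^2)
=\frac{G_1+\dots+G_{\ell-1}+O(\ell)}{\ell\log N}\longrightarrow\sigma^2 .
\]
By Jensen's inequality,
$\|V_b-\EE V_b\|_{\gamma/2}\le2\|V_b\|_{\gamma/2}\le2\|Y_b\|_\gamma^2$. So
\eqref{burk} with $\beta=\gamma/2\in(1,2]$, followed by \eqref{Ymom}, gives
\[
\EE\max_{k\le m}\Big|\sum_{b\le k}(V_b-\EE V_b)\Big|^{\gamma/2}
\le C\sum_{b\le m}\EE Y_b^\gamma\le Cr^{-2}.
\]
This maximum is a function of $q$, and it tends to $0$ a.s.\ by \eqref{sum}. Thus,
for a.e.\ $q$, we have $\sum_{b\le mt}V_b\to\sigma^2t$ for all $t\in[0,1]$. This is
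the second condition in \eqref{lyap}.

\smallskip
It follows that, for a.e.\ $q$, the process $(\sum_{b\le mt}X_b)_{t\in[0,1]}$
converges in law to $B$ under $\PP(\cdot\,|\,q)$. Its uniform distance from
$(M_{\lfloor Nt\rfloor}/s_N)_{t\in[0,1]}$ is at most $\max_bY_b$, which tends to $0$
in $\PP(\cdot\,|\,q)$-probability by \eqref{Yq}. \qed

\subsection{Conclusion}\label{sec:concl}

\begin{proof}[Proof of Theorem \ref{thm}]
Fix $q$ for which both propositions hold, and work under $\PP(\cdot\,|\,q)$. Then
$Z_{2^r}$ converges in law to $B$ in $D[0,1]$. Given $T>0$ and a large $n$, let $N$
be the power of two with $N/2<nT\le N$. Put $\theta_n:=n/N\in[1/(2T),1/T]$, so that
\[
Z_n(t)=\frac{s_N}{s_n}\,Z_N(\theta_nt),\qquad 0\le t\le T .
\]
Every subsequence has a further subsequence along which $\theta_n\to\theta>0$, and
then $s_N/s_n\to\theta^{-1/2}$. By Skorohod's representation theorem and the
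continuity of $B$, we may realize the convergence of $Z_{2^r}$ as almost sure
uniform convergence on $[0,1]$. Along the further subsequence, the right-hand side
then converges uniformly on $[0,T]$ to $\theta^{-1/2}B_{\theta t}$, a process with
the same law as $B$. Hence $Z_n$ converges in law to $B$ in $D[0,T]$ for every $T$,
which proves the theorem.
\end{proof}

\appendix
\section{Case of dimension one}

Let $S$ be the simple random walk on $\ZZ$. For centered charges with variance one
and six moments, \cite[Theorem 2.1]{GS} asserts that
$K_n/(n^{3/2}\log\log n)^{1/2}$ does not converge in law under $\PP(\cdot\,|\,q)$.
The next proposition is a counterexample.

\begin{prop}
If $\PP(q_1=1)=\PP(q_1=-1)=1/2$, then $\EE[K_n^2\,|\,q]=O(n^{3/2})$ for a.e.\ $q$.
In particular, $K_n/(n^{3/2}\log\log n)^{1/2}\to0$ in
$\PP(\cdot\,|\,q)$-probability.
\end{prop}

\begin{proof}
We use the bound $\sup_x\PP(S_h=x)\le Ch^{-1/2}$, which gives $G_n\le C\sqrt n$.
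Since $q_i^2=1$, expanding the square yields
\[
U_n:=\EE[K_n^2\,|\,q]=\sum_{F}c_F\prod_{i\in F}q_i ,
\]
where $F$ runs over the subsets of $\{1,\dots,n\}$ with $0$, $2$ or $4$ elements.
Here $c_\emptyset=\EE U_n\le nG_n\le Cn^{3/2}$ and, for $i<j$,
\[
c_{\{i,j\}}=2\sum_{k\ne i,j}\PP(S_i=S_j=S_k)
\le4G_np_{j-i}+2\sum_{i<k<j}p_{k-i}p_{j-k}\le C\sqrt{\frac n{j-i}} .
\]
Let $F$ have four points, with successive gaps $u,v,w$, and let
$\Delta_1,\Delta_2,\Delta_3$ be the independent increments of $S$ over these gaps.
The three pairings of $F$ give
\begin{align*}
c_F/2&=\PP(\Delta_1=\Delta_3=0)+\PP(\Delta_1=\Delta_3=-\Delta_2)
+\PP(\Delta_2=0,\ \Delta_1=-\Delta_3)\\
&\le C(uw)^{-1/2}+C(uv)^{-1/2}.
\end{align*}
By orthonormality,
$\operatorname{Var}U_n=\sum_{F\ne\emptyset}c_F^2\le Cn^2(\log n)^2$. Thus
$n^{-3}\operatorname{Var}U_n$ is summable along the squares, and \eqref{sum} shows
that $U_{k^2}=O(k^3)$ a.s.

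Now let $H_k:=\max_{k^2\le n\le(k+1)^2}|K_n-K_{k^2}|$. By time reversal,
$\sum_{1\le i<j}\ind{S_i=S_j}$ has the law of $L_{j-1}$. Lemma~\ref{lem:quad} with
$\gamma=4$ and Lemma~\ref{lem:walk}(ii) therefore give
\[
\EE H_k^4\le C\Big\|\sum_{k^2<j\le(k+1)^2}\ \sum_{1\le i<j}\ind{S_i=S_j}\Big\|_2^2
\le C\big(k\,\|L_{(k+1)^2}\|_2\big)^2\le Ck^4 .
\]
By \eqref{sum}, $\EE[H_k^4\,|\,q]=o(k^6)$ a.s., and so $\EE[H_k^2\,|\,q]=o(k^3)$.
It remains to note that $U_n\le2U_{k^2}+2\EE[H_k^2\,|\,q]$ for
$k^2\le n\le(k+1)^2$.
\end{proof}

\noindent\textbf{Remark:} The argument in \cite{GS} approximates $K$ by a time
change of a Brownian motion $W$, following \cite{HK}, and takes the pair $(q,W)$ to
be independent of the walk. This joint independence is not part of
\cite[Theorem 1.1]{HK}, where that Brownian motion is built from both the charges
and the walk.

\end{document}
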